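# Eliciting Single-Peaked Preferences Using an Optimal Number of Comparison Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

When agents vote over many alternatives, their rankings can be elicited by asking them to compare two alternatives at a time. We consider rankings of $m$ alternatives that are single-peaked with respect to a common but unknown order. Conitzer (2009) showed that once one vote is known, each further vote can be elicited using $4m-6$ comparison queries. We give an algorithm that uses at most $2m-3$ queries for any one agent, and at most $n(m-1)+m-2$ queries for $n$ agents together. We show that this total is *exactly* optimal for every $m$ and every $n\ge 3$, even among algorithms that ask arbitrary yes/no questions and switch freely between agents. For $n=1$ and $n=2$, it is optimal up to additive terms of $\frac12\log m$ and $\log\log m+O(1)$, respectively. For every $n$, no algorithm can save a query on one profile without spending more on another. Finally, we extend the results to the cases where several votes or no votes are known, and to cardinally single-peaked preferences.

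## 1. Introduction

A group that makes a decision by voting must first find out what its members prefer. Producing a ranking of many alternatives can be hard for an agent, while choosing between two of them is usually much easier. It is therefore natural to ask how many such choices are needed to recover all the rankings. The answer depends on how much structure the preferences have. In this paper, we study it for single-peaked preferences (Black, 1948).

### 1.1 Single-Peaked Preferences

Let $A$ be a set of $m\ge2$ alternatives. A *vote* is a strict ranking of $A$, and a *profile* is a nonempty sequence of votes. A *top set* of a vote consists of its $i$ most preferred alternatives, for some $i\ge1$. An *axis* is an ordering of $A$ from left to right; it gives the alternatives' positions.

A vote is *single-peaked* with respect to an axis if each of its top sets is an interval of the axis. Equivalently, an alternative that lies between two others is never ranked below both. This property survives reversing the axis or deleting alternatives. It implies that the least preferred, or *worst*, alternative in any set is the leftmost or the rightmost member of that set.

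An axis is *consistent* with a profile if every vote in the profile is single-peaked with respect to it. A profile is single-peaked if it has a consistent axis.

### 1.2 Preference Elicitation

A *comparison query* asks one agent which of two alternatives it prefers. The elicitor's goal is to learn every agent's complete vote. It knows that the whole profile is single-peaked, but it is not given an axis. We call an algorithm *sequential* if it determines each agent's vote before it queries the next agent.

Conitzer (2009, Theorem 2) showed that if one vote is known, then any other can be elicited using $4m-6$ queries. He also raised, but did not pursue, the possibility of an amortized scheme in which every agent is either cheap to elicit or teaches the elicitor something about the positions. We give such a scheme, with exact accounting: *an agent answers $m-1$ queries, plus one for each factor of 2 by which its vote reduces the number of consistent axes.*

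Section 3 presents the algorithm, which is sequential, and Section 4 proves the lower bounds. Section 5 removes the assumption that a vote is known, and Section 6 treats cardinal positions. The following table summarizes the worst-case results. All logarithms are to base 2.

| known votes | agents to elicit | Conitzer (2009) | upper bound | lower bound |
|---|---|---|---|---|
| one | $1$ | $4m-6$ | $2m-3$ | $2m-3-\frac12\log(m-1)$ |
| one | $2$ | $8m-12$ | $3m-4$ | $3m-4-\log(4+\log m)$ |
| one | $n\ge3$ | $n(4m-6)$ | $n(m-1)+m-2$ | $n(m-1)+m-2$ |
| none | $n\ge4$ | $S(m)+(n-1)(4m-6)$ | $S(m)+n(m-1)-1$ | equal if sequential; within $o(m)$ in general |

*Table 1: Worst-case number of queries when the positions are unknown. $S(m)$ is the optimal worst-case number of comparisons for sorting $m$ elements.*

## 2. Related Research and the Case of Known Positions

### 2.1 Related Research

The closest work is that of Conitzer (2009). Dey and Misra (2016a, 2016b) studied elicitation for preferences that are single-peaked on a tree or single-crossing, with bounds stated up to constant factors. Elkind, Lackner, and Peters (2022) survey the area.

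Eliciting a vote from a restricted class is also a sorting problem. Fredman (1976) showed that an order known to lie in a set $\Gamma$ can be found using $\log|\Gamma|+2m$ comparisons. For a second single-peaked vote, this again gives about $4m$. We are not aware of an earlier bound with a leading constant below 4.

We rely on earlier work about the structure of single-peaked profiles. Doignon and Falmagne (1994) and Escoffier, Lang, and Öztürk (2008) gave polynomial-time algorithms for finding a consistent axis, and studied the set of all such axes. Lemma 1 restates the known description of this set (see also Elkind et al., 2022), and we prove it for completeness. The nested lists that represent the set are a special case of the PQ-trees of Booth and Lueker (1976). Lackner and Lackner (2017) counted single-peaked profiles, and our lower bound for one agent follows directly from their formula for two votes.

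### 2.2 Eliciting with Knowledge of Alternatives' Positions

If the axis is known, $m-1$ queries suffice (Elkind et al., 2022, Section 8.3). We compare the two ends of the axis, remove the worse one, and repeat.

Recording which end is removed in each round gives a bijection between the single-peaked votes and the strings in $\{L,R\}^{m-1}$, so $m-1$ queries are also necessary. We call this string the vote's *code* with respect to the axis. The top set of size $m-t$ determines, and is determined by, the number of $L$s among the first $t$ letters of the code.

## 3. Eliciting without Knowledge of Alternatives' Positions

In this section and the next, the elicitor already knows a single-peaked profile $P$, which may consist of a single vote.

### 3.1 What the Known Votes Reveal

A *block* of $P$ is a set of at least two alternatives that is a top set of every vote in $P$. Let $k(P)$ be the number of blocks. The blocks form a chain $B_1\subsetneq\dots\subsetneq B_{k(P)}=A$, so $1\le k(P)\le m-1$. A single vote has $m-1$ blocks. It turns out that the only thing $P$ leaves undetermined about the axis is the direction of each block.

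A *list* is a sequence $[X_1,\dots,X_r]$ of $r\ge2$ *items*. Each item is an alternative or is itself a list, and no alternative occurs twice. To obtain a *reading* of a list, we choose for each pair of brackets whether to keep or reverse the order of its items, and then erase all brackets. For example, the readings of $[[a,b],c]$ are $abc$, $bac$, $cab$, and $cba$. Different choices give different readings, because each pair of brackets has at least two items. Switching every choice reverses the reading.

Let $p$ be an axis consistent with $P$. The blocks are nested intervals of $p$. Putting brackets around each of them gives a list, which we call $X(P,p)$.

**Lemma 1** *The axes consistent with $P$ are exactly the readings of $X(P,p)$. In particular, there are $2^{k(P)}$ of them.*

**Proof**: A top set of a vote in $P$ either contains a given block or is contained in it. Hence, reversing a block within a consistent axis gives another consistent axis. Reversing $B_i$ switches the choices for $B_1,\dots,B_i$, and these operations generate all combinations of choices. So every reading is consistent.

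Conversely, let $q$ be consistent, so that every block is an interval of $q$. Fix a block $B$, and let $C$ be the next smaller block, or $\emptyset$ if there is none. It suffices to show that the items of $B$ occur in $q$ in the same order as in $p$, or in the opposite order.

Let $z$ be the worst alternative of $B$ in some vote of $P$. Then $z\notin C$, and $z$ is an end of $B$ in both axes. Reversing either axis if necessary, we may assume that it is the left end in both.

We maintain a nonempty set $M$ with $C\subseteq M\subsetneq B$, and sequences $\Lambda$ and $\Pi$, such that on $B$ each of the two axes consists of $\Lambda$, then some ordering of $M$, then $\Pi$. Initially $\Lambda=(z)$ and $\Pi$ is empty. If $M=C$ or $|M|=1$, we are done.

Otherwise $M$ is not a block, so there is a vote $u$ in $P$ of which it is not a top set. Let $x$ be the worst alternative of $M$ in $u$. Then $u$ prefers some $y\notin M$ to $x$. Because $B$ is a top set of $u$, we have $y\in B$. Because $C$ is empty or a top set of $u$, and $C\subsetneq M$, we have $x\notin C$.

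In both axes, $x$ is an end of $M$. If $y$ is in $\Lambda$, then $x$ cannot be the left end, since it would lie between $y$ and the right end of $M$, and $u$ prefers both to $x$. So $x$ is the right end in both axes, and we move it from $M$ to $\Pi$. If $y$ is in $\Pi$, we symmetrically move $x$ to $\Lambda$. Since $M$ shrinks, the process terminates. □

### 3.2 Eliciting One Agent's Preferences

Let $v$ be the current agent's vote. We would like to remove alternatives from worst to best, as in Subsection 2.2. The obstacle is that when a block lies at one end of the remaining alternatives, we do not know which way it faces. We get around this by first finding the worst alternative in every block, which then stands in for the block in comparisons. This costs one query per block, and we recover that query whenever the block turns out to be a top set of $v$.

For an item $Y$, let $w(Y)$ be its worst alternative according to $v$. We say that $v$ *fits* a list if $v$, restricted to the alternatives in the list, is single-peaked with respect to some reading of it.

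**Lemma 2** *Suppose that $v$ fits $X=[X_1,\dots,X_r]$. Then $v$ fits every $X_j$ that is a list, and $w(X)$ is the worse of $w(X_1)$ and $w(X_r)$.*

**Proof**: Take a reading of $X$ with respect to which $v$ is single-peaked. Its restriction to $X_j$ is a reading of $X_j$, which proves the first claim. One of its ends lies in $X_1$ and the other in $X_r$, and $w(X)$ is one of these ends. This proves the second claim. □

Once we know the worst alternative, we must remove it, and it may be inside several pairs of brackets. The next lemma shows that these can be opened without any queries.

**Lemma 3** *Suppose that $v$ fits $X=[X_1,\dots,X_r]$, that $z=w(X)$ lies in $X_1$, and that $X_1$ is a list. Then, after reversing the order of its items if necessary, we can write $X_1=[Y_1,\dots,Y_s]$ with $z$ in $Y_1$. Moreover, $v$ fits $[Y_1,\dots,Y_s,X_2,\dots,X_r]$.*

**Proof**: By Lemma 2, $v$ fits $X_1$, and so $z=w(X_1)$ lies in its first or last item. This proves the first claim.

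Now take a reading of $X$ with respect to which $v$ is single-peaked. It has $z$ at one end, and by reversing it if necessary, we may assume that $z$ comes first. Then the items of $X$ occur in the order $X_1,\dots,X_r$, and those of $X_1$ in the order $Y_1,\dots,Y_s$. So it is also a reading of the new list. □

We write $\mathsf{Open}(X,z)$ for this new list, and define it symmetrically when $z$ lies in $X_r$.

**Example 1** *Suppose that the known vote is $a\succ b\succ c\succ d\succ e\succ f$, and that $v$ is $b\succ c\succ a\succ e\succ f\succ d$. We start from $[[[[[a,b],c],d],e],f]$. Five queries show that the worst alternatives of the blocks, from the inside out, are $a,a,d,d,d$.*

*Thus $d$ is ranked last. Opening its brackets gives $[d,[[a,b],c],e,f]$, and we remove $d$. Next we compare $a$ with $f$ and remove $f$, and then compare $a$ with $e$ and remove $e$. What remains is a block, so we already know that $a$ goes next. One more query compares $b$ with $c$. We have used 8 queries, and the list for the next agent is $[d,[a,b,c],e,f]$.*

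In the pseudocode, $\mathsf{Worse}(x,y)$ asks one comparison query and returns the less preferred alternative, and $v(i)$ is the alternative ranked $i$th. The value of $w$ for a block is stored once it has been computed.

```
FindWorst(Y)

if Y is an alternative
  w(Y) ← Y
else {
  write Y = [Y₁, …, Yₛ]
  for j = 1 to s
    FindWorst(Yⱼ)
  w(Y) ← Worse(w(Y₁), w(Yₛ))
}
```

```
FindRankingGivenProfile(P)

p ← any axis consistent with P
X ← X(P, p)
FindWorst(X)
for i = m to 2 step −1 {
  write X = [X₁, …, Xᵣ]
  if the alternatives in X form a block B of P
    z ← w(B)
  else
    z ← Worse(w(X₁), w(Xᵣ))
  while the item of X that contains z is a list
    X ← Open(X, z)
  v(i) ← z
  delete the item z from X
  if X has only one item left
    X ← that item
}
v(1) ← X
return v
```

The first line needs no queries and takes polynomial time (Subsection 2.1). If $P$ is a single vote, that vote itself can serve as $p$. We write $(P,v)$ for the profile obtained by adding $v$ to $P$.

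**Theorem 1** *If $(P,v)$ is single-peaked, then* FindRankingGivenProfile *returns $v$, using exactly*
$$m-1+k(P)-k(P,v)$$
*comparison queries. This is at most $2m-3$.*

**Proof**: An axis consistent with $(P,v)$ is also consistent with $P$, so by Lemma 1, $v$ fits $X(P,p)$. By Lemma 2, FindWorst correctly finds the worst alternative of every block. It uses $k(P)$ queries.

We claim that the following hold at the start of round $i$:

1. The alternatives in $X$ are the top $i$ alternatives of $v$.
2. The vote $v$ fits $X$.
3. Every item of $X$ is an alternative or one of the original bracketed blocks.

This is true for $i=m$. Suppose that it is true for $i$. By (3), the values $w(X_1)$ and $w(X_r)$ are available. By (2) and Lemma 2, either branch sets $z$ to the worst alternative in $X$, which by (1) is the one ranked $i$th. Each call to Open preserves (1) and (3), and it preserves (2) by Lemma 3. Each call also removes a pair of brackets, so the inner loop terminates. Finally, deleting $z$ from a reading gives a reading of what remains, and preserves single-peakedness. This proves the claim for the next round, and hence correctness.

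There are $m-1$ rounds. Round $i$ asks one query unless the top set of $v$ of size $i$ is a block of $P$. Such top sets are exactly the blocks of $(P,v)$. So the rounds use $m-1-k(P,v)$ queries, which gives the stated total. The bound $2m-3$ follows from $k(P)\le m-1$ and $k(P,v)\ge1$. □

### 3.3 Eliciting Many Agents' Preferences

To elicit $V=(v_1,\dots,v_n)$, we run the algorithm on each agent in turn, adding each vote to the known profile as soon as we have it. We call $V$ *feasible* if $(P,V)$ is single-peaked.

**Theorem 2** *This procedure elicits any feasible $V$ using exactly*
$$c(V)=n(m-1)+k(P)-k(P,V)$$
*comparison queries. This is at most $n(m-1)+k(P)-1$, which equals $n(m-1)+m-2$ if $P$ is a single vote.*

**Proof**: The expressions given by Theorem 1 for the $n$ agents telescope. □

Thus, once one vote is known, not knowing the positions costs at most $m-2$ additional queries in total, however many agents there are.

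## 4. Lower Bounds

The bounds in this section hold for all deterministic algorithms that identify every feasible $V$ by asking yes/no questions. The questions need not be comparisons, and the algorithm need not be sequential.

### 4.1 Any Number of Agents

Consider the following random experiment. We draw an axis uniformly from those consistent with $P$, and then draw $n$ votes independently and uniformly from those that are single-peaked with respect to it. Let $\mu(V)$ be the probability of obtaining $V$. There are $2^{k(P)}\cdot2^{n(m-1)}$ equally likely outcomes, and by Lemma 1, a feasible $V$ arises from $2^{k(P,V)}$ of them. Therefore
$$\mu(V)=2^{-c(V)}. \tag{1}$$

**Theorem 3** *Let $n\ge1$, and suppose that an algorithm asks $d(V)$ questions on input $V$.*

*(a) If $d(V)\le c(V)$ for all feasible $V$, then $d(V)=c(V)$ for all feasible $V$.*

*(b) Under $\mu$, we have $\mathbb E[d(V)]\ge\mathbb E[c(V)]$.*

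**Proof**: The answer sequences of the feasible inputs form a prefix-free binary code, so Kraft's inequality gives $\sum_V2^{-d(V)}\le1$. By (1), $\sum_V2^{-c(V)}=1$. This proves (a). For (b), Jensen's inequality gives
$$\mathbb E[c(V)-d(V)]\le\log\mathbb E\big[2^{c(V)-d(V)}\big]=\log\sum_V2^{-d(V)}\le0.\qquad\square$$

### 4.2 The Worst Case for Three or More Agents

Theorem 3 leaves open whether an algorithm could do better in the worst case by spending more on easy inputs. To rule this out, we count the feasible inputs. If there are $N$ of them, then at least $\lceil\log N\rceil$ questions are needed in the worst case.

Let $K=k(P,V)-1$ be the number of blocks of $P$, other than $A$, that are top sets of all $n$ new votes. By (1),
$$N=\sum_V\mu(V)\,2^{c(V)}=2^{\,n(m-1)+k(P)-1}\;\mathbb E\big[2^{-K}\big]. \tag{2}$$
So it suffices to show that $\mathbb E[2^{-K}]>1/2$.

Let $\gamma_t=\binom{t}{\lfloor t/2\rfloor}2^{-t}$. The probability that $t$ random letters include any specified number of $L$s is at most $\gamma_t$. We use the standard estimates
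$$\frac1{2\sqrt j}\le\gamma_{2j-1}=\gamma_{2j}\le\frac1{\sqrt{\pi j}}\qquad(j\ge1). \tag{3}$$

**Theorem 4** *For every single-peaked profile $P$ and every $n\ge3$, the optimal worst-case number of queries for eliciting $n$ further votes is exactly $n(m-1)+k(P)-1$. In particular, with one known vote it is exactly $n(m-1)+m-2$.*

**Proof**: The upper bound is Theorem 2. For the lower bound, condition on the axis in the random experiment. The codes of the $n$ votes are then independent and uniform.

A block of size $m-t$ is a fixed interval of the axis. It is a top set of a vote exactly when the first $t$ letters of the vote's code include one particular number of $L$s. So it is a top set of all $n$ votes with probability at most $\gamma_t^{\,n}\le\gamma_t^3$. Different blocks have different sizes. Using (3), $\gamma_2=1/2$, and $\sum_{j\ge2}j^{-3/2}\le2$, we obtain
$$\mathbb E[K]\le\sum_{t\ge1}\gamma_t^3=2\sum_{j\ge1}\gamma_{2j}^3\le\frac14+\frac4{\pi^{3/2}}<0.97.$$

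By Jensen's inequality, $\mathbb E[2^{-K}]\ge2^{-\mathbb E[K]}>1/2$. Now (2) gives $\log N>n(m-1)+k(P)-2$, and the result follows because the number of queries is an integer. □

### 4.3 The Worst Case for One or Two Agents

With fewer than three agents, more blocks tend to survive, and counting leaves a small gap.

**Theorem 5** *Suppose that one vote is known. In the worst case, eliciting one further vote requires at least $2m-3-\frac12\log(m-1)$ queries, and eliciting two requires at least $3m-4-\log(4+\log m)$.*

**Proof**: Lackner and Lackner (2017) showed that there are exactly $m!\binom{2m-2}{m-1}$ single-peaked profiles with two votes. For $n=1$, symmetry therefore gives $N=\binom{2m-2}{m-1}$. By (3), this is at least $2^{2m-3}/\sqrt{m-1}$.

For $n=2$, equation (2) gives $N\ge2^{3m-4}\Pr[K=0]$. If $m=2$, then $K=0$ and we are done, so let $T=m-2\ge1$.

An axis consistent with the known vote is determined by that vote's code, and every code occurs. So in the random experiment, the codes of all three votes are independent and uniform. Extend them to infinite random strings. Say that they *meet* at time $t$ if all three have the same number of $L$s among their first $t$ letters. Let $h_t$ be the probability of meeting at time $t$, and let $f_t$ be the probability of not meeting at any of the times $1,\dots,t$. Then $\Pr[K=0]=f_T$. We have $h_0=f_0=1$, and $h_t\le\gamma_t^2\le2/(\pi t)$ for $t\ge1$.

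As is standard for random walks, we decompose according to the last meeting time in $\{0,\dots,2T\}$. Because $f_t$ is nonincreasing,
$$1=\sum_{t=0}^{2T}h_tf_{2T-t}\le f_T\sum_{t=0}^{T}h_t+\sum_{t=T+1}^{2T}h_t.$$
The first sum on the right is at most $1+\frac2\pi(1+\ln T)\le2+\frac12\log T$. The second is at most $\frac2\pi\ln2<\frac12$. Hence $f_T\ge1/(4+\log T)$, which proves the bound. □

For $m\le5$, we have $\lceil\log\binom{2m-2}{m-1}\rceil=2m-3$, so the bound for one agent is exact. We do not know whether it is exact for all $m$. However, a sequential elicitor cannot improve on it without losing optimality for the group as a whole.

**Proposition 1** *Suppose that one vote $u$ is known and that $n\ge4$. Every sequential algorithm with the optimal worst-case total asks the first agent exactly as many queries as* FindRankingGivenProfile *does, whatever that agent's vote is. In particular, it sometimes asks that agent $2m-3$ queries.*

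**Proof**: Suppose that it asks $d(v)$ queries when the first agent's vote is $v$. By Theorem 4, the remaining agents can force $(n-1)(m-1)+k(u,v)-1$ further queries. The total is at most $n(m-1)+m-2$, so
$$d(v)\le2m-2-k(u,v)=c(v).$$
Theorem 3(a), applied to one agent, gives equality for every $v$. If $v$ is the reverse of $u$, then it is feasible and $k(u,v)=1$. □

## 5. Eliciting without a Known Vote

If no vote is known, the first agent's vote can be any ranking, so we begin by sorting. Recall that $S(m)$ is the optimal worst-case number of comparisons for this. Sergeev (2021) showed that $S(m)=\log(m!)+o(m)$.

**Theorem 6** *A single-peaked profile of $n\ge2$ votes can be elicited without any prior information using $S(m)+n(m-1)-1$ comparison queries. For $n\ge4$, this is exactly optimal among sequential algorithms that use comparison queries. For every $n\ge2$, the optimum among all algorithms is*
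$$\log(m!)+n(m-1)+o(m),$$
*where the error term is uniform in $n$.*

**Proof**: We sort the first vote and apply Theorem 2 to the others. This uses at most $S(m)+(n-1)(m-1)+m-2$ queries, as claimed.

A sequential algorithm needs at least $S(m)$ queries on some first vote. If $n\ge4$, then by Theorem 4 the other agents can force $(n-1)(m-1)+m-2$ more.

For general algorithms, the number of possible profiles is $m!\,N$, where $N$ counts the feasible ways to add $n-1$ votes to one known vote. The proofs of Theorems 4 and 5 give $\log N\ge n(m-1)-O(\log m)$, uniformly in $n$. Together with Sergeev's bound, this proves the last claim. □

## 6. Eliciting Cardinally Single-Peaked Preferences

Preferences are *cardinally* single-peaked if the agents and the alternatives are points of $\mathbb R$, and each agent prefers closer alternatives. Such preferences are single-peaked, so Theorem 2 applies. When the points are unknown, Conitzer (2009, Theorem 4) proved a lower bound of $nm/2$ comparison queries. A variant of his construction roughly doubles this.

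**Proposition 2** *If the cardinal positions are unknown, then eliciting $n$ cardinally single-peaked votes requires $n(m-1)$ comparison queries in the worst case. This holds even if another agent's vote and the left-to-right order of the alternatives are known.*

**Proof**: Place alternative $a_i$ at $(-1)^i\cdot10i$ and every agent at $0$, so that every vote is $a_1\succ\dots\succ a_m$. Suppose that the algorithm stops after fewer than $n(m-1)$ queries. Then for some $s$, one of the $n$ agents, say $j$, has not been asked to compare $a_s$ with $a_{s+1}$.

Move $a_{s+1}$ to $(-1)^{s+1}(10s+1)$, and move agent $j$ to $(-1)^{s+1}$. The order of the alternatives and all other agents' votes are unchanged. Agent $j$ is now at distance $10s$ from $a_{s+1}$, at distance $10s+1$ from $a_s$, and at distance $10i\pm1$ from every other $a_i$. So its vote changes only by the exchange of $a_s$ and $a_{s+1}$. The two profiles give the same answers to all the queries that were asked, so the algorithm is wrong on one of them. □

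Hence, in the cardinal case, $n(m-1)$ queries are exactly optimal if the order is known. If only one vote is known, the algorithm of Theorem 2 is within $m-2$ queries of optimal, for every $n$.

## 7. Conclusions

We gave an algorithm for eliciting single-peaked preferences with unknown positions that spends $m-1$ queries per agent, plus one query for each bit that it learns about the axis. Given one vote, it reduces the bound for the next agent from $4m-6$ to $2m-3$, and the bound for $n$ agents from $n(4m-6)$ to $n(m-1)+m-2$. For three or more agents, it is exactly optimal in the worst case, whichever votes are known at the start. For any number of agents, it minimizes the expected number of queries when the axis and the votes are drawn uniformly.

Two questions remain open. The first is whether $2m-3$ and $3m-4$ are the exact worst-case values for one and two agents. For one agent, counting alone cannot show this, because it gives only $2m-\frac12\log m-O(1)$. The second is whether an elicitor with no known vote can save any queries by switching between agents. By Theorem 6, it can save at most $o(m)$.

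## References

Black, D. (1948). On the rationale of group decision-making. *Journal of Political Economy*, 56(1), 23–34.

Booth, K. S., & Lueker, G. S. (1976). Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. *Journal of Computer and System Sciences*, 13(3), 335–379.

Conitzer, V. (2009). Eliciting single-peaked preferences using comparison queries. *Journal of Artificial Intelligence Research*, 35, 161–191. arXiv:1401.3449.

Dey, P., & Misra, N. (2016a). Elicitation for preferences single peaked on trees. In *Proceedings of IJCAI*. arXiv:1604.04403.

Dey, P., & Misra, N. (2016b). Preference elicitation for single crossing domain. In *Proceedings of IJCAI*. arXiv:1604.05194.

Doignon, J.-P., & Falmagne, J.-C. (1994). A polynomial time algorithm for unidimensional unfolding representations. *Journal of Algorithms*, 16(2), 218–233.

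Elkind, E., Lackner, M., & Peters, D. (2022). Preference restrictions in computational social choice: A survey. arXiv:2205.09092 (revised 2025).

Escoffier, B., Lang, J., & Öztürk, M. (2008). Single-peaked consistency and its complexity. In *Proceedings of ECAI*.

Fredman, M. L. (1976). How good is the information theory bound in sorting? *Theoretical Computer Science*, 1(4), 355–361.

Lackner, M.-L., & Lackner, M. (2017). On the likelihood of single-peaked preferences. *Social Choice and Welfare*, 48(4), 717–745. arXiv:1505.05852.

Sergeev, I. S. (2021). On the upper bound of the complexity of sorting. *Computational Mathematics and Mathematical Physics*, 61(2), 329–346.
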